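\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{eg}[thm]{Example}
\newenvironment{thm-A}{\medskip\noindent{\bf Theorem A.--}\it}{\medskip}
\newenvironment{thm-B}{\medskip\noindent{\bf Theorem B.--}\it}{\medskip}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\A{\mathbb{A}}
\def\vx{\mathbf{x}}
\def\vy{\mathbf{y}}
\def\vm{\mathbf{m}}
\def\Aut{{\sf Aut}}
\def\Tr{{\sf Tr}}
\def\Cov{{\sf Cov}}
\def\Id{{\rm id}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.--}}
\numberwithin{equation}{section}

\begin{document}

\title[Non-elementary groups acting on the $p$-adic plane]{Orbits of non-elementary groups of automorphisms of the $p$-adic affine plane}
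\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-elementary group of polynomial automorphisms of the plane over $\Z_p$, we prove that each infinite orbit in $\Z_p^2$ has an open closure. This classifies orbit closures and stationary measures without the non-loxodromic element required by Cantat and Jang. On other affine surfaces we obtain the same description up to isolated invariant curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Affine surfaces over $\Z_p$}
By a normal affine surface over $\Z_p$ we mean a closed subscheme $X\subset\A^m_{\Z_p}$ whose generic fiber is a normal, geometrically irreducible surface. The group $\Aut(X_{\Z_p})$ acts on the compact set $X(\Z_p)$ by isometries for the sup-distance. Hence the orbit closures of any subgroup are minimal sets and form a partition of $X(\Z_p)$. In particular, an orbit closure with non-empty interior is open.

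An automorphism is {\bf loxodromic} if the degrees of its iterates grow exponentially. A {\bf loxodromic free group} is a non-abelian free group of finite rank in which all elements other than the identity are loxodromic. A group is {\bf non-elementary} if it contains a loxodromic free group.

\subsection{Stationary measures}
Given $\Gamma\subset\Aut(X_{\Z_p})$, let $G$ be its closure in the compact group of isometries of $X(\Z_p)$. Fix a probability measure $\mu$ on $G$ whose support generates a dense subgroup. A probability measure $\nu$ on $X(\Z_p)$ is stationary if $\mu*\nu=\nu$. By \cite[Prop.~7.2]{CJ}, each orbit closure carries exactly one stationary measure, and this measure is invariant. The problem is therefore to describe the orbit closures.

\subsection{Orbit closures}
Cantat and Jang \cite[Thm.~A]{CJ} solved this problem when $\Gamma$ contains both a loxodromic element and a non-loxodromic element of infinite order. They showed that finite orbits are finite in number and that infinite orbits have clopen closures. For the plane, we remove the assumption on the second element.

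\begin{thm-A}
Let $p$ be any prime and let $\Gamma$ be any non-elementary subgroup of $\Aut(\A^2_{\Z_p})$. Then,
\begin{enumerate}[\rm(1)]
\item $\Gamma$ has only finitely many finite orbits in $\A^2(\Z_p)$;
\item every infinite orbit in $\A^2(\Z_p)$ has a clopen closure;
\item there are at most countably many orbit closures, and there are finitely many if and only if no orbit is finite;
\item the ergodic stationary measures are the uniform measures on the finite orbits and the normalized Haar measures on the clopen orbit closures.
\end{enumerate}
\end{thm-A}

Among groups containing a loxodromic element, the hypothesis is optimal. Indeed, an elementary subgroup of $\Aut(\A^2_{\Z_p})$ with a loxodromic element is virtually cyclic (see \S\ref{par:henon}), and then no orbit closure is open. For the same reason, the hypothesis of \cite{CJ} implies ours in the plane. The new case is that of groups in which all elements of infinite order are loxodromic. It includes the group generated by two Hénon maps that is studied numerically in \cite[\S 9.1.4]{CJ}; see Section~\ref{par:complements}.

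On an arbitrary surface we prove a weaker statement.

\begin{thm-B}
Let $X$ be a normal affine surface over $\Z_p$ and let $\Gamma$ be a non-elementary subgroup of $\Aut(X_{\Z_p})$. Then,
\begin{enumerate}[\rm(1)]
\item $\Gamma$ has only finitely many finite orbits in $X(\Z_p)$;
\item the closure of an infinite orbit is either clopen or a compact analytic curve, and such a curve has a neighborhood that meets no other non-open orbit closure;
\item there are at most countably many orbit closures, and only finitely many curves among them if no orbit is finite.
\end{enumerate}
\end{thm-B}

We know no example in which these curves occur, but we can exclude them only for the plane.

\subsection{Strategy and earlier work}
In \cite{CJ}, the non-loxodromic element provides an algebraic vector field or fibration, so the locus where the $p$-adic flows of $\Gamma$ are tangent to each other is algebraic. Dehn twists play a comparable role in the work of Bourgain, Gamburd and Sarnak on Markov surfaces \cite{BGS}. Without such an element this locus is only analytic, and we must rule out a transcendental invariant curve.

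Suppose there is one. We first find on it exponentially many periodic orbits, indexed by words in $\Gamma$, whose symplectic action lies in a fixed number field. Because the curve is transcendental, most of these orbits have exponentially many Galois conjugates, and all the conjugates have the same action. We then pass to a complex place. There, the terms of the sum that defines the action are almost uncorrelated, so the action must vary from one conjugate to another. This is the contradiction.

Several tools are borrowed. The flows come from Bell and Poonen \cite{Bell,Poonen}, and Section~\ref{par:flows} builds on their use in \cite{CX,CJ}. Lemma~\ref{lem:count} is a $p$-adic version of Surroca's estimate \cite{Surroca}, in the tradition of Bombieri and Pila \cite{BP}. Point counting was used to bound Galois orbits from below in \cite{BSY}. The monomials of \S\ref{par:monomials} were introduced by Bousch for quadratic Hénon maps \cite{Bousch}. Lemma~\ref{lem:compare} combines the variational approach to Fekete points of \cite{BBW} with the commutator estimates of Breuer and Duits \cite{BD}. Specialization and changes of place were applied to Hénon maps by Dujardin and Favre \cite{DF}. The rectangles of Section~\ref{par:coboundary} are classical for contact Anosov flows \cite{Liverani}, and are used for area-preserving maps of the disk in \cite{PE}.

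\section{From automorphisms to flow boxes}\label{par:flows}

In this section $X$ is any normal affine surface over $\Z_p$, and we prove Theorem~B.

\subsection{Flows}
We write $\Z_p\langle\xi\rangle$ and $\Q_p\langle\xi\rangle$ for the Tate algebras in a set of variables $\xi$, with the Gauss norm. By Strassmann's theorem, a non-zero series $\sum c_kt^k\in\Q_p\langle t\rangle$ has at most $k_0$ zeros in $\Z_p$, where $k_0$ is the largest index for which $|c_k|$ is maximal. This bound is a locally constant function of the series. We use three known results.

\smallskip
$\bullet$ If $f\in\Z_p\langle\xi_1,\dots,\xi_m\rangle^m$ satisfies $f\equiv\Id \pmod{p^2}$, then its iterates are interpolated by a flow $f^\tau(\xi)\in\Z_p\langle\tau,\xi\rangle^m$ \cite{Bell,Poonen}. We denote its vector field by $\Theta_f$. For $\tau\in\Z_p$, the point $f^\tau(z)$ is in the closure of the $f$-orbit of $z$. Periodic points of $f$ are fixed, and they are the zeros of $\Theta_f$.

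$\bullet$ Let $\Gamma\subset\Aut(X_{\Z_p})$ and let $z\in X(\Z_p)$ be a smooth point of the generic fiber. Then $z$ has a neighborhood with a Tate analytic parametrization by $\Z_p^2$, on which a finite index subgroup $\Gamma_0$ acts by Tate analytic maps congruent to the identity modulo $p^2$ \cite[\S 2.4]{CJ}.

$\bullet$ A loxodromic automorphism preserves no algebraic curve (Abboud \cite{Abboud}, see \cite[Thm.~3.3]{CJ}). In particular it has finitely many fixed points.

\subsection{Finite orbits}
The next lemma is a case of the boundedness of periods over $p$-adic fields (compare \cite{Fakhruddin}).

\begin{lem}\label{lem:periodic}
A loxodromic element $f$ of $\Aut(X_{\Z_p})$ has finitely many periodic points in $X(\Z_p)$.
\end{lem}

\begin{proof}
Extend $f$ and $f^{-1}$ to polynomial self-maps $P$ and $Q$ of $\A^m_{\Z_p}$. The automorphism
\[
\tilde f(u,v)=\big(v+P(u),\,Q(v+P(u))-u\big)
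\]
of $\A^{2m}_{\Z_p}$ induces $f$ on $X\times\{0\}$. Some iterate $\tilde f^k$ agrees with the identity modulo $p^4$ at every point of $\Z_p^{2m}$, and so does its differential. After rescaling, $\tilde f^k$ is congruent to the identity modulo $p^2$ on each ball of radius $p^{-2}$. So every periodic point of $f$ in $X(\Z_p)$ is fixed by $f^k$.
\end{proof}

\subsection{Flow boxes}

\begin{lem}\label{lem:box}
Let $\Gamma\subset\Aut(X_{\Z_p})$, and let $z$ be a point whose orbit closure $O$ is infinite and not open. There are a finite index subgroup $\Gamma_1$ and a $\Gamma_1$-invariant Tate analytic chart $(t,s)\in\Z_p^2$, centered at $z$, such that
\begin{enumerate}[\rm(1)]
\item all elements of $\Gamma_1$ are congruent to the identity modulo $p^2$, and one of them is $f(t,s)=(t+p^2,s)$;
\item the coefficients of degree $k$ of the chart and of the elements of $\Gamma_1$ have absolute value at most $Cp^{-k}$, for a uniform constant $C$;
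\item $\Gamma_1$ preserves the line $\{s=0\}$.
\end{enumerate}
Moreover $O$ is a compact analytic curve, equal to this line near $z$.
\end{lem}

\begin{proof}
The singular locus is finite and invariant, so $z$ is a smooth point. Take $\Gamma_0$ and a bidisk as above, with $z=0$. Pick $f_0\in\Gamma_0$ that moves $z$, and write $\Theta_{f_0}(0)=p^ev_1$, where $(v_1,v_2)$ is a basis of $\Z_p^2$. For $n>e$, the map
\[
\varphi_n(t,s)=f_0^{\,p^nt}(p^{n+e}sv_2)
\]
satisfies $p^{-n-e}\varphi_n\equiv tv_1+sv_2\pmod p$. It is therefore a Tate analytic isomorphism onto $p^{n+e}\Z_p^2$. Take $n=e+2$, and let $\Gamma_1\subset \Gamma_0$ be the stabilizer of $p^{n+e+2}\Z_p^2$. Then (1) holds in the chart $\varphi_n$, with $f=f_0^{p^{n+2}}$. Assertion (2) follows from $\varphi_n(t,s)=\varphi_{n-1}(pt,ps)$.

The line $\{s=0\}$ is contained in $O$. Let $h\in\Gamma_1$. If $\Theta_h$ were transverse to this line at a point $z'$, then $(\tau,\tau')\mapsto h^\tau f^{\tau'}(z')$ would be a local diffeomorphism with values in $O$, and $O$ would be open. So the derivation $\Theta_h$ preserves the ideal $(s)$. All $\tau$-derivatives of $s(h^\tau(t,0))$ then vanish at $\tau=0$, which gives (3).

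The $\Gamma_1$-orbit closure of $z$ is thus $p^2\Z_p\times\{0\}$. It is open in $O$, because $O$ is a finite disjoint union of $\Gamma_1$-orbit closures. Finally, any point of $O$ can play the role of $z$.
\end{proof}

For $\gamma\in\Gamma_1$, write $\gamma(t,0)=(\phi_\gamma(t),0)$.

\begin{lem}\label{lem:fixed}
If moreover $\Gamma$ is a loxodromic free group, there are $g\in\Gamma_1$ and $t_g\in p^2\Z_p$ such that $\phi_g(t_g)=t_g$ and $\phi_g'(t_g)\neq1$.
\end{lem}

\begin{proof}
The homomorphism $\gamma\mapsto\phi_\gamma$ is injective, since a loxodromic element has finitely many fixed points. As $\Gamma_1$ is not abelian, some $\phi_h$ is not a translation. Choose $t_0\in p^2\Z_p$ with $\epsilon=|\phi_h'(t_0)-1|>0$, and then $n\in\Z$ with $|\phi_h(t_0)+np^2-t_0|<\epsilon^2$. Hensel's lemma shows that $g=f^nh$ is suitable.
\end{proof}

\subsection{Proof of Theorem B}
Assertion (1) follows from Lemma~\ref{lem:periodic}. Let $O$ be an infinite orbit closure that is not open. It is a curve by Lemma~\ref{lem:box}. Let $\Lambda\subset\Gamma$ be a loxodromic free group. By Lemma~\ref{lem:periodic}, some $z\in O$ has an infinite $\Lambda$-orbit. Apply Lemmas~\ref{lem:box} and~\ref{lem:fixed} to $\Lambda$ and $z$.

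If the function $\Theta_g(s)$ were identically zero, $g$ would preserve every line $\{s=s_0\}$. By the implicit function theorem it would have a fixed point on each such line with $s_0$ small, which is impossible. So $\Theta_g(s)=s^kB(t,s)$, where $B(t_1,0)\ne0$ for some $t_1\in p^2\Z_p$. For small $s_0\neq0$, the fields $\Theta_f$ and $\Theta_g$ are independent at $(t_1,s_0)$. The orbit closure of this point is then open, and it contains $p^2\Z_p\times\{s_0\}$.

Thus every point near $z$ is in $O$ or has an open orbit closure. By minimality, the $\Gamma$-translates of this neighborhood of $z$ cover $O$. This proves (2). Assertion (3) follows, because $X(\Z_p)$ is second countable and the union of the non-open orbit closures is compact. \qed

\section{Invariant disks in the plane}\label{par:disks}

Theorem~A reduces to its second assertion (see \S\ref{par:end}). We assume from now on that this assertion fails. In this section we deduce an algebraic identity for a large family of periodic orbits.

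\subsection{Hénon maps}\label{par:henon}
A {\bf Hénon map} is an automorphism
\[
(\vx,\vy)\mapsto(\beta\vy+\beta',\ \alpha\vx+P(\vy)),\qquad \alpha\beta\ne0,\quad\deg P\geq2 .
\]
By Jung's theorem, the automorphism group of the plane over a field is the amalgamated product of the affine and elementary groups. It acts on the associated Bass--Serre tree, and the loxodromic elements are those that act as translations \cite{FM,Lamy}. Let $v_0$ be the vertex fixed by the affine group. By the Bruhat decomposition of that group, there are two edges $e^+\neq e^-$ at $v_0$ with the following property: $\gamma$ is a composition of Hénon maps if and only if the segments $[v_0,\gamma^{\pm1}v_0]$ start with $e^\pm$. Such a composition is loxodromic, and every loxodromic element is conjugate to one.

We also use a theorem of Lamy \cite[Thm.~2.4 and \S4]{Lamy}: in characteristic $0$, a group of plane automorphisms that contains a loxodromic element is either non-elementary or virtually cyclic.

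\begin{lem}\label{lem:semigroup}
Let $g$ be a composition of Hénon maps and $h$ an automorphism. After replacing $h$ by $h^2$ if necessary, $g^Nhg^N$ is a composition of Hénon maps for all large $N$.
\end{lem}

\begin{proof}
Let $\xi^+$ and $\xi^-$ be the attracting and repelling ends of $g$. If $h\xi^+=\xi^-$ then $h^2\xi^+\ne\xi^-$, so we may assume $h\xi^+\neq\xi^-$. Then $(g^Nhg^N)^{\pm1}v_0$ converges to $\xi^\pm$.
\end{proof}

\subsection{The action}\label{par:action}
A non-elementary group contains a loxodromic free group whose elements have Jacobian $1$: take two non-commuting commutators in a loxodromic free subgroup. By Lemmas~\ref{lem:periodic}, \ref{lem:box} and~\ref{lem:fixed}, any counterexample to Theorem~A(2) therefore has a subgroup, still denoted by $\Gamma$, with the following properties.
\begin{enumerate}[(a)]
\item $\Gamma$ is a loxodromic free group, and its elements have Jacobian $1$.
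\item There is an injective immersion $\iota\colon\Z_p\to\A^2(\Q_p)$ such that $\gamma\circ\iota=\iota\circ\phi_\gamma$ and $\phi_\gamma\equiv t\pmod{p^2}$ for all $\gamma\in\Gamma$. The $k$-th coefficients of the series $\iota$ and $\phi_\gamma$ are bounded by $Cp^{-k}$. In particular, the $\phi_\gamma$ lie in a compact subset $\mathcal C$ of $\Z_p\langle t\rangle$.
\item Some $g\in\Gamma$ satisfies $\phi_g(t_g)=t_g$ and $\phi_g'(t_g)\ne1$, with $t_g\in p^2\Z_p$.
\item Every non-zero polynomial has finitely many zeros on $\iota(\Z_p)$.
\end{enumerate}
For (d), note that $\iota(\Z_p)$ is Zariski dense because $g$ preserves no curve, and apply Strassmann's theorem.

Let $\lambda=\vx\,d\vy$. Since $\Gamma$ is free and preserves $d\lambda$, we can choose polynomials $S_\gamma$ such that
\[
dS_\gamma=\gamma^*\lambda-\lambda,\qquad S_{\gamma\gamma'}=S_\gamma\circ\gamma'+S_{\gamma'} .
\]
The value of $S_\gamma$ at a fixed point of $\gamma$ is the {\bf action} of that point. By (b), the form $\iota^*\lambda$ has a primitive $U\in\Q_p\langle t\rangle$. The series
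\[
c(\gamma)=S_\gamma\circ\iota-U\circ\phi_\gamma+U
\]
has derivative zero, so it is a constant, and $c\colon\Gamma\to\Q_p$ is a homomorphism. Hence
\begin{equation}\label{eq:action}
\phi_\gamma(t)=t\quad\Longrightarrow\quad S_\gamma(\iota(t))=c(\gamma).
\end{equation}

\subsection{Reduction to a number field}

\begin{pro}\label{pro:special}
If Theorem~A(2) fails, then it fails for a subgroup of $\Aut(\A^2_{\Z_p})$ defined over a number field $F\subset\Q_p$.
\end{pro}

\begin{proof}
Replace $S_\gamma$ by $S_\gamma-c(\gamma)$, so that $c=0$. Put $z_*=\iota(t_g)$. The eigenvalues of $Dg_{z_*}$ are $\phi'_g(t_g)^{\pm1}$, so $|\det(Dg_{z_*}-I)|=p^{-e}$ for some integer $e\geq 0$. For $n\geq2e+4$, let $\Gamma_n$ be the group of those $w\in\Gamma$ with
\[
w(z_*)\equiv z_*,\qquad Dw_{z_*}\equiv I\pmod{p^n}.
\]
It has finite index and is normalized by $g$. By Hensel's lemma, for $w\in\Gamma_n$ the map $gw$ has a unique fixed point $z_w\equiv z_*\pmod{p^{e+1}}$. This point is congruent to $z_*$ modulo $p^{n-e}$, and $1$ is not an eigenvalue of the differential there.

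If $n$ is large, $(\phi_w(t_g),\phi_w'(t_g))$ is close to $(t_g,1)$ for all $w\in\Gamma_n$. Hensel's lemma, applied to $\phi_{gw}$, then shows that $z_w\in\iota(\Z_p)$. Fix such an $n$. By \eqref{eq:action},
\begin{equation}\label{eq:zero}
S_{gw}(z_w)=0\qquad(w\in\Gamma_n).
\end{equation}

\step1 \emph{Equation \eqref{eq:zero} survives specialization.}
Let $R\subset\Q_p$ be a finitely generated $\Q$-algebra over which $\Gamma$ and the $S_\gamma$ are defined. Enlarge it so that $g$ is conjugate over $R$ to a composition of Hénon maps with invertible leading coefficients. By Noether normalization, $R$ is finite over a polynomial ring $\Q[\omega_1,\dots,\omega_s]$.

For large $k$, the implicit function theorem gives a homomorphism $r\mapsto r(\xi)$ from $R$ to $\Q_p\langle\xi_1,\dots,\xi_s\rangle$ such that $r(0)=r$ and $\omega_i(\xi)=\omega_i+p^k\xi_i$. Increasing $k$, we may assume that $r(\xi)-r\in p^n\Z_p\langle\xi\rangle$ when $r$ is a coefficient of a generator of $\Gamma$ or of its inverse. Each $\xi\in\Z_p^s$ then yields a homomorphism $\gamma\mapsto\gamma_\xi\in\Aut(\A^2_{\Z_p})$ with $\gamma_\xi\equiv\gamma\pmod{p^n}$, and polynomials $S_{\gamma,\xi}$.

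Hensel's lemma in $\Z_p\langle\xi\rangle$ extends $z_w$ to a fixed point $z_w(\xi)$ of $(gw)_\xi$. This is a non-degenerate solution of a polynomial system with coefficients in $R$. So its coordinates are algebraic over $R$, and so is the series $A_w=S_{gw,\xi}(z_w(\xi))$. Take a non-trivial relation $\sum r_j(\xi)A_w^j=0$ of minimal degree, with $r_j\in R$. Setting $\xi=0$ gives $r_0=0$ by \eqref{eq:zero}. Since the Tate algebra is a domain, minimality forces $A_w=0$.

\step2 \emph{Choice of $\xi$.}
Fix non-commuting elements $h,h'\in\Gamma_n$ with $h(z_*)\ne z_*$. Choose $\xi$ such that all $\omega_i+p^k\xi_i$ are rational. Take it so small that $h_\xi$ and $h'_\xi$ do not commute and that $h_\xi$ moves $z_\Id(\xi)$. Then $\Gamma_\xi$ is defined over a number field and $g_\xi$ is loxodromic.

The elements of $(\Gamma_n)_\xi$ embed in flows on the ball $\mathcal U=z_*+p^2\Z_p^2$. Hence $z_\Id(\xi)$ has an infinite orbit. Moreover, no non-zero powers of $h_\xi$ and $h'_\xi$ commute, for otherwise their flows would commute. By Lamy's theorem, $\Gamma_\xi$ is non-elementary. We now drop $\xi$ from the notation.

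\step3 \emph{The orbit closure of $z_\Id$ is not open.}
Apply the Bell--Poonen theorem to $(z,\zeta)\mapsto(h(z),\zeta+p^mS_h(z))$, with $m$ large. It shows that $S_{h^\tau}$ extends analytically to $\tau\in\Z_p$ on $\mathcal U$. Let $\dot S$ be its derivative at $\tau=0$, and put $H=\dot S-\lambda(\Theta_h)$. Cartan's formula gives $dH=i_{\Theta_h}d\lambda$, so $H$ is a non-zero Tate analytic function on $\mathcal U$.

Let $w\in\Gamma_n$ and $\gamma=gw$. For $\tau$ near $0$, the map $\gamma\circ h^\tau$ has a fixed point $z(\tau)$ near $z_w$, depending analytically on $\tau$. When $\tau$ is an integer, this point is $z_{wh^\tau}$. By Step~1, the function
\[
S_\gamma(h^\tau(z(\tau)))+S_{h^\tau}(z(\tau))
\]
vanishes at these integers, so its derivative at $0$ vanishes. The vector $v=z'(0)$ satisfies $D\gamma(v+\Theta_h)=v$. Therefore
\[
0=dS_\gamma(v+\Theta_h)+\dot S(z_w)=\lambda(v)-\lambda(v+\Theta_h)+\dot S(z_w)=H(z_w).
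\]
By uniqueness of the fixed point, $w(z_\Id)=z_{w'}$ for $w'=g^{-1}wgw^{-1}\in\Gamma_n$. So the $\Gamma_n$-orbit of $z_\Id$ lies in the closed, nowhere dense set $\{H=0\}$. As $\Gamma_n$ has finite index, the $\Gamma$-orbit closure of $z_\Id$ is nowhere dense.
\end{proof}

\subsection{A family of periodic orbits}\label{par:family}
We may now assume that (a)--(d) hold and that $\Gamma$ is defined over a number field $F\subset\Q_p$. These properties are preserved under conjugacy by $\Aut(\A^2_F)$, and we no longer need $\Gamma$ to have coefficients in $\Z_p$. So we assume that $g$ is a composition of Hénon maps, and we choose the $S_\gamma$ in $F[\vx,\vy]$.

Fix $n_0$ with $p^{-n_0}<|\phi_g'(t_g)-1|^2$. Then $\phi_g\not\equiv t\pmod{p^{n_0}}$. By (b), the elements $\gamma$ with $\phi_\gamma\equiv t\pmod{p^{n_0}}$ form a finite index subgroup of $\Gamma$. By Lemma~\ref{lem:semigroup}, this subgroup contains elements
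\[
a=g^N,\qquad b=g^Nhg^N\qquad (N\geq 1)
\]
such that $b$ is a composition of Hénon maps and does not commute with $g$. Thus $g$ and $b$ freely generate a free group. From now on, $C$ denotes constants that depend only on the data chosen so far.

Let $w=(w_1,\dots,w_L)\in\{a,b\}^L$ be a word. Put $w_0=g$ and $\gamma_w=w_L\cdots w_1w_0$. Since $\phi_{\gamma_w}\equiv\phi_g\pmod{p^{n_0}}$, Hensel's lemma gives a fixed point $t_0(w)\in p^2\Z_p$ of $\phi_{\gamma_w}$, with multiplier different from $1$. For $m\in\Z/(L+1)\Z$ define
\[
t_{m+1}(w)=\phi_{w_m}(t_m(w)),\qquad q_m(w)=\iota(t_m(w)).
\]
The points $q_m(w)$ are algebraic, because $\gamma_w$ has finitely many fixed points. They all generate the same extension of $F$, whose degree we denote by $\delta(w)$. By \eqref{eq:action}, $c(g)$ and $c(bg)$ are algebraic. Enlarging $F$, we assume that they are in $F$, so that $c(\gamma_w)\in F$ for all $w$.

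Fix decompositions of $g$ and $b$ into Hénon maps, and view $a$ as $N$ copies of $g$. Then $\gamma_w$ becomes a cyclic sequence of $\ell$ Hénon maps, with $L\leq\ell\leq CL$. Let $(z_i)_{i\in\Z/\ell\Z}$ be the corresponding periodic orbit; the $q_m(w)$ are among the $z_i$. Put $S_i=S_g$ or $S_i=S_b$ if a copy of $g$ or of $b$ starts at the index $i$, and $S_i=0$ otherwise. Equation \eqref{eq:action} becomes
\begin{equation}\label{eq:main}
\sum_{i\in\Z/\ell\Z}S_i(z_i)\in F .
\end{equation}

Let $y_i$ be the second coordinate of $z_i$. Then $(y_{i-1},y_i)$ are affine coordinates for $z_i$, and
\begin{equation}\label{eq:chain}
y_{i+1}=P_i(y_i)+\epsilon_iy_{i-1},\qquad \epsilon_i\neq0,\quad d_i:=\deg P_i\geq2,
\end{equation}
where $(P_i,\epsilon_i)$ ranges over a finite set. At any place $v$, apply \eqref{eq:chain} to an index for which $|y_i|_v$ is maximal. This bounds $|y_i|_v$ independently of $w$, and the bound is $1$ above all but finitely many places of $F$. So there is an integer $M$, independent of $w$, such that
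\begin{equation}\label{eq:bound}
My_i\text{ is an algebraic integer, and all conjugates of }y_i\text{ have modulus}\leq M.
\end{equation}
In particular, the points $z_i$ have uniformly bounded height.

\section{Degrees and relations}\label{par:degrees}

We show that distinct words give distinct points, that $\delta(w)$ is usually exponential in $L$, and that pairs of points of the orbit usually satisfy no equation of small degree.

\subsection{Stabilizers}

\begin{lem}\label{lem:entire}
Let $K$ be $\C$ or $\C_q$, for a prime $q$. Let $\psi_1,\psi_2\colon K\to K^2$ be entire injective immersions. If $\psi_1=\psi_2\circ\varphi$ for a formal series $\varphi=\zeta+\varphi_2\zeta^2+\cdots$, then $\varphi=\zeta/(1-\varphi_2\zeta)$.
\end{lem}

\begin{proof}
Suppose $K=\C$. The series $\varphi$ converges, because $\psi_2$ is an immersion. Consider the irreducible component of $\{\psi_1(\zeta)=\psi_2(\zeta')\}$ that contains its graph. This component is closed in $\C^2$, and it is the graph of an injective holomorphic extension of $\varphi$ to a connected open set. So $\varphi$ tends to infinity at every finite boundary point of that set. By Radó's theorem, applied to $1/\varphi$, the function $\varphi$ extends meromorphically to $\C$. It is injective, hence a Möbius transformation.

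Suppose $K=\C_q$. For $r\in|K^\times|$, let $T_r$ be the Tate algebra of the closed bidisk of radius $r$. It is factorial, of dimension $2$ \cite[\S 5.2.6]{BGR}. The kernel of the substitution $\Psi\mapsto\Psi(\zeta,\varphi(\zeta))\in K[[\zeta]]$ is a non-maximal prime ideal of $T_r$. It contains both coordinates of $\psi_2(\zeta')-\psi_1(\zeta)$. So it has a generator $\Psi_r$, which divides these coordinates. Thus $\Psi_r$ has at most one zero, counted with multiplicity, on each horizontal or vertical disk. We may normalize it as
\[
\Psi_r=\zeta'-\zeta+\sum_{i+j\geq2}c_{ij}\zeta^i\zeta'^j .
\]
Weierstrass preparation on the two axes gives $|c_{20}|,|c_{02}|\leq1/r$. On generic horizontal and vertical disks, it shows that the Gauss norm of $\Psi_r$ is attained only by monomials with $i,j\leq1$. Hence $|c_{ij}|r^{i+j}\leq\max(r,|c_{11}|r^2)$. Finally, $\Psi_r(\zeta,\varphi)=0$ gives $c_{11}+c_{20}+c_{02}=-\varphi_2$. As $r\to\infty$, the series $\Psi_r$ therefore converges coefficientwise to $\zeta'-\zeta-\varphi_2\zeta\zeta'$, and this polynomial vanishes for $\zeta'=\varphi(\zeta)$.
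\end{proof}

\begin{pro}\label{pro:injective}
For all $L$ and $m$, the map $w\mapsto t_m(w)$ is injective on $\{a,b\}^L$.
\end{pro}

\begin{proof}
The point $q=q_m(w)$ is fixed by a cyclic permutation $\gamma$ of $\gamma_w$. Its multiplier $\alpha=\phi_\gamma'(t_m)$ is algebraic. It lies in $1+p^2\Z_p$ and differs from $1$, so it is not a root of unity. The formal linearization of $\phi_\gamma$ gives a formal parametrization $\psi$ of the germ of $\iota$ at $t_m$ such that
\[
\gamma(\psi(\zeta))=\psi(\alpha\zeta).
\]
The eigenvalues of $D\gamma_q$ are $\alpha^{\pm1}$, so this equation determines $\psi$ from $\psi'(0)$. Rescaling $\zeta$, we may thus assume that $\psi$ has coefficients in the number field $F'=F(q,\alpha)$. Each $h$ in the stabilizer $\Gamma_q$ satisfies $h\circ\psi=\psi\circ\varphi_h$ for some $\varphi_h\in F'[[\zeta]]$. The homomorphism $h\mapsto\varphi_h$ is injective by (d).

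By Kronecker's theorem, $|\alpha|_v>1$ for some place $v$ of $F'$. At this place $q$ is a saddle point of $\gamma$, and $\psi$ parametrizes its unstable manifold. It is therefore an entire injective immersion \cite[\S\S1.4--1.5]{DF}. Lemma~\ref{lem:entire}, applied to $h\circ\psi$ and $\psi$, shows that the commutator subgroup of $\Gamma_q$ is abelian. Being a subgroup of a free group, $\Gamma_q$ is cyclic.

Let $\chi\colon\langle g,b\rangle\to\Z$ be the homomorphism with $\chi(g)=1$ and $\chi(b)=N$. Then $\chi(\gamma)=NL+1\neq0$. If $t_m(w')=t_m(w)$, the corresponding cyclic permutation $\gamma'$ of $\gamma_{w'}$ lies in the same cyclic group and has the same image under $\chi$. So $\gamma'=\gamma$. Reading these positive words in $g$ and $b$ from the left, we get $w'=w$.
\end{proof}

\subsection{Degrees}

\begin{lem}\label{lem:count}
Let $\Sigma\subset\iota(p\Z_p)$ be a set of algebraic points of bounded height. There are a constant $C'$ and arbitrarily large numbers $\delta$ such that $\Sigma$ has at most $C'\delta^3$ points of degree $\leq\delta$ over $\Q$.
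\end{lem}

\begin{proof}
After multiplication by a power of $p$, we may assume $\iota\in\Z_p\langle t\rangle^2$. For a non-zero $P\in\Z[\vx,\vy]$, the series $P(\iota(pt))$ is non-zero by (d), and its $k$-th coefficient is divisible by $p^k$. Let $p^{-n(P)}$ be its norm. By Strassmann's theorem, it has at most $n(P)$ zeros in $\Z_p$.

Let $D$ be a large square. Modulo $p^n$, the series $P(\iota(pt))$ takes at most $p^{n^2}$ values as $P$ varies. There are more than $p^{D^3}$ polynomials with partial degrees $\leq D$ and coefficients in $[0,p^D)$. Taking a difference, we get $P\neq0$ with partial degrees $\leq D$, coefficients of modulus $\leq p^D$, and $n:=n(P)\geq D^{3/2}$.

If $z\in\Sigma$ has degree $\leq\delta$ and $P(z)\neq0$, Liouville's inequality gives $n<C_1\delta D$, where $C_1$ depends only on the height bound. So, for $\delta=n/(C_1D)$, there are at most $n$ points of degree $\leq \delta$ in $\Sigma$. Since $D\leq n^{2/3}$, we have $n\leq(C_1\delta)^3$.
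\end{proof}

\begin{pro}\label{pro:degree}
For infinitely many $L$, all but at most $C2^{3L/4}$ words $w\in\{a,b\}^L$ satisfy $\delta(w)\geq2^{L/5}$.
\end{pro}

\begin{proof}
Apply Lemma~\ref{lem:count} to the set of all points $q_0(w)$. For each $\delta$ that it provides, choose $L$ with $2^{L-1}<\delta^4\leq2^L$, and use Proposition~\ref{pro:injective}.
\end{proof}

\subsection{Relations of bounded degree}

\begin{pro}\label{pro:relations}
For every $D\geq1$ there is a constant $C_D$ such that, for all $L$, $m$ and $r\geq1$:
\begin{enumerate}[\rm(1)]
\item for at most $C_D$ words $w\in\{a,b\}^L$, the point $q_m(w)$ lies on a curve of degree $\leq D$ defined over $F$;
\item for at most $C_D2^{L-r}$ words, there is an index $m'$ at distance $\geq r$ from $m$ in $\Z/(L+1)\Z$ such that $(q_m(w),q_{m'}(w))$ lies on a hypersurface of $\A^4$ of degree $\leq D$ defined over $F$.
\end{enumerate}
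\end{pro}

\begin{proof}
Consider the polynomials of degree $\leq D$ that vanish at all $F$-conjugates of a point of bounded height. They form a subspace defined over $F$, cut out by a bounded number of linear forms of bounded height. By Northcott's theorem, only finitely many such subspaces occur. So, in each of the two cases, all the points under consideration are zeros of a single non-zero polynomial $\Pi$ that depends only on $D$. Assertion (1) now follows from (d) and Proposition~\ref{pro:injective}.

For (2), the series $\Pi(\iota(t),\iota(t'))$ is non-zero by (d). Let $\Psi$ be one of its irreducible factors in $\Q_p\langle t,t'\rangle$, and let $\phi\in\mathcal C$. If $\Psi(t,\phi(t))=0$, then $\Psi$ is a unit multiple of $t'-\phi(t)$, by Weierstrass division. This happens for at most one $\phi$. The pairs $(\phi_1,\phi_2)\in\mathcal C^2$ with $\phi_1\not\equiv\phi_2\pmod{p^{n_0}}$ form a compact set, and Strassmann's bound is locally constant. Hence there is an integer $B$ such that, for each such pair, one of the two series $\Psi(t,\phi_i(t))$ has at most $B$ zeros. Take the same $B$ for all factors $\Psi$.

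For $\gamma\in\Gamma$, let $E(\gamma)$ be the union of the zero sets of those series $\Psi(t,\phi_\gamma(t))$ that have at most $B$ zeros. Its cardinality is bounded in terms of $D$.

Fix $m'=m+k$. Let $u$ be the product of the $k$ letters that lead from $q_m$ to $q_{m'}$, and $u'$ the product of the other $L+1-k$ letters. Then
\[
\phi_u(t_m)=t_{m'}=\phi_{u'^{-1}}(t_m).
\]
Exactly one of $u$ and $u'$ contains the letter $w_0$, so $\phi_u\not\equiv\phi_{u'^{-1}}\pmod{p^{n_0}}$. If $\Pi(q_m,q_{m'})=0$, it follows that $t_m\in E(u)\cup E(u'^{-1})$. There are at most $2^k$ possibilities for $u$ and $2^{L+1-k}$ for $u'$. By Proposition~\ref{pro:injective}, the number of such words is at most a constant times $2^k+2^{L+1-k}$. Now sum over $r\leq k\leq L+1-r$.
\end{proof}

\section{Decorrelation of Galois conjugates}\label{par:decorrelation}

In this section we fix a word $w$ and study the conjugates of its orbit $(z_i)$. No constant depends on $w$. Let $d$ be an upper bound for the degrees $d_i$, and put $\theta=1-1/d$.

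\subsection{Reduced monomials}\label{par:monomials}
Extend \eqref{eq:chain} periodically to $i\in\Z$. It defines elements $\vy_i$ of a polynomial ring in two variables over $F$. This ring equals $F[\vy_{i-1},\vy_i]$ for every $i$, so we may view its elements as polynomial functions of the $i$-th point of an orbit. The value of $\vy_j$ at our orbit is $y_j$.

A monomial $\prod\vy_j^{e_j}$ is {\bf reduced} if $0\leq e_j<d_j$ for all $j$. For an interval $I$, let $W_I$ be the $F$-span of the reduced monomials supported in $I$. Write $B(i,k)=[i-k,i+k]$.

\begin{lem}\label{lem:monomials}
Let $i\in\Z$ and $k\geq1$.
\begin{enumerate}[\rm(1)]
\item The reduced monomials are linearly independent. If $I$ and $J$ are disjoint intervals, a non-zero element of $W_I$ and a non-zero element of $W_J$ have no common factor.
\item In the variables $(\vy_{i-1},\vy_i)$, the elements of $W_{[i,i+k-1]}$ have degree $\leq d^k$, and those of $W_{B(i,k)}$ have degree $\leq d^{k+2}$. Every polynomial of degree $<2^k$ in these variables lies in $W_{B(i,k)}$.
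\item If $W=W_{B(i,k)}$ and $j\in\{i-1,i\}$, then $\dim(W+\vy_jW)\leq(1+2\theta^k)\dim W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Say $I\subset(-\infty,i-1]$ and $J\subset[i,+\infty)$. Let $Y$ be an irreducible curve over $\overline F$, and let $n_j$ be the order of the pole of $\vy_j$ along a branch of $Y$ at infinity. Then $\max(n_{i-1},n_i)>0$. If $n_i\geq n_{i-1}$, Equation \eqref{eq:chain} gives $n_{j+1}=d_jn_j$ for all $j\geq i$. The reduced monomials supported in $J$ then have poles of pairwise distinct orders, so they are linearly independent on $Y$. If $n_{i-1}\geq n_i$, the same holds for $I$. This proves the second statement. The first follows by taking for $Y$ the line $\vy_{i-1}=\vy_i$.

(2) The upper bounds follow from $\deg\vy_j=d_i\cdots d_{j-1}$ for $j\geq i$, and from the symmetric formula for $j<i$. For the last statement, use \eqref{eq:chain} to replace $\vy_j^{d_j}$ by a combination of $\vy_{j-1}$, $\vy_{j+1}$ and lower powers of $\vy_j$. This lowers the number of factors of a monomial, so repeating it leads to reduced monomials. Give $\vy_j$ the weight $2^n$, where $n$ is the distance from $j$ to $\{i-1,i\}$. The replacement never increases the total weight. So, starting from degree $<2^k$, only variables with $n<k$ appear.

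(3) Let $\vm$ be a reduced monomial in $W$ whose exponents vanish at two indices $l\leq l'$ of $B(i,k)$. We claim that $\vy_j\vm\in W$ whenever $l\leq j\leq l'$, and we argue by induction on the number of factors of $\vm$. If $e_j<d_j-1$, then $\vy_j\vm$ is reduced. Otherwise $l<j<l'$ and $\vy_j\vm=\vy_j^{d_j}\vm'$, where $\vm'$ does not involve $\vy_j$. This is a combination of reduced monomials of $W$ and of $\vy_{j\pm1}\vm'$, and the induction hypothesis applies to the latter.

For $j\in\{i-1,i\}$, each of the intervals $[i-k,j]$ and $[j,i+k]$ has at least $k$ elements. So the proportion of monomials of $W$ to which the claim does not apply is at most $2\theta^k$.
\end{proof}

We say that $I\subset\Z/\ell\Z$ is {\bf independent} if the numbers $\prod_{i\in I}y_i^{e_i}$, for $0\leq e_i<d_i$, are linearly independent over $F$. Subsets of an independent set are independent. We now also regard the $B(i,k)$ as arcs in $\Z/\ell\Z$.

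\begin{lem}\label{lem:bezout}
If an arc of $\Z/\ell\Z$ with $n$ elements contains two disjoint dependent arcs, then $\delta(w)\leq d^{2n}$.
\end{lem}

\begin{proof}
Let $i$ be the first index of the arc. By Lemma~\ref{lem:monomials}, $z_i$ is a common zero of two coprime polynomials over $F$ of degree $\leq d^n$. Apply Bézout's theorem.
\end{proof}

\subsection{Determinants}

\begin{lem}\label{lem:compare}
Let $\mathcal K$ be the disjoint union of two sets $Z$ and $Z'$ with $n$ elements each. Let $V$ be an $n$-dimensional space of complex functions on $\mathcal K$, with a basis. For an $n$-element subset $Y$, let $\Delta(Y)$ be the determinant of this basis on $Y$. Assume that $|\Delta(Y)|\leq\Delta_*$ for all $Y$, and that $\Delta(Z)\Delta(Z')\neq0$.

Let $u_1,\dots,u_4\colon\mathcal K\to\C$ be bounded by $M$, with $\dim(V+u_lV)\leq n+r$. Let $\varphi\colon\mathcal K\to\R$ satisfy $|\varphi(z)-\varphi(z')|^2\leq\sum_l|u_l(z)-u_l(z')|^2$. Then, for all $t>0$,
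\[
t\,\Big|\sum_Z\varphi-\sum_{Z'}\varphi\Big|\leq2\log\frac{4^n\Delta_*^2}{|\Delta(Z)\Delta(Z')|}+4M^2rt^2 .
\]
\end{lem}

\begin{proof}
Put $\Lambda(t)=\log\sum_Y|\Delta(Y)|^2\exp(t\sum_Y\varphi)$. By the Cauchy--Binet formula, this is the logarithm of the Gram determinant of the basis for the weight $e^{t\varphi}$. Let $P$ be the orthogonal projection of $\ell^2(\mathcal K)$ onto $e^{t\varphi/2}V$. Differentiating twice gives $\Lambda''(t)=\Tr(P\varphi^2)-\Tr(P\varphi P\varphi)$. For any function $u$ on $\mathcal K$,
\[
\Tr(P|u|^2)-\Tr(P\bar uPu)=\frac12\sum_{z,z'}|u(z)-u(z')|^2|P(z,z')|^2=\|(1-P)uP\|_{HS}^2,
\]
where the last norm is the Hilbert--Schmidt norm. The operator $(1-P)u_lP$ has rank at most $r$ and operator norm at most $M$. Hence $\Lambda''\leq4M^2r$, and
\[
\Lambda(t)+\Lambda(-t)\leq2\Lambda(0)+4M^2rt^2 .
\]
Now $\Lambda(0)\leq\log(4^n\Delta_*^2)$. Keep only the term $Y=Z$ in $\Lambda(t)$ and the term $Y=Z'$ in $\Lambda(-t)$, and then exchange the roles of $Z$ and $Z'$.
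\end{proof}

Fix an embedding $\overline F\subset\C$. For $A,A'\in\overline F$, define
\[
\Cov(A,A')=\int\sigma(A)\overline{\sigma(A')}\,d\sigma-\int\sigma(A)\,d\sigma\int\overline{\sigma(A')}\,d\sigma,
\]
where $d\sigma$ is the Haar probability measure on $\mathrm{Gal}(\overline F/F)$. Put $\eta=\theta^{1/3}<1$.

\begin{pro}\label{pro:decay}
If $B(i,k)$ and $B(j,k)$ are disjoint and their union is independent, then $|\Cov(S_j(z_j),S_i(z_i))|\leq C\eta^k$.
\end{pro}

\begin{proof}
By \eqref{eq:bound} we may assume $k\geq1$. View $V=W_{B(i,k)}\otimes W_{B(j,k)}$ as a space of polynomials on $\A^2\times\A^2$, with its monomial basis. Let $n=n_1n_2$ be its dimension, where $n_1$ and $n_2$ are the dimensions of the two factors. Then $\log n\leq Ck$.

Let $Y$ be a family of $n$ points of the form $(\sigma z_i,\sigma'z_j)$, and let $\Delta(Y)$ be the determinant of the basis on $Y$. Each entry is a product of at most $Ck$ conjugates of the numbers $y_l$. By \eqref{eq:bound}, $\Delta(Y)$ has a denominator at most $e^{Cnk}$, and all its conjugates over $\Q$ have modulus at most $e^{Cnk}$. The product formula then gives
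\begin{equation}\label{eq:product}
\int\log|\Delta(\sigma Y)|\,d\sigma\geq-Cnk\qquad\text{if }\Delta(Y)\neq0 .
\end{equation}

By independence, there is a family $Z$ of $n$ conjugates of the pair $(z_i,z_j)$ with $\Delta(Z)\neq0$. Likewise, there are families $Z_1$ and $Z_2$ of conjugates of $z_i$ and of $z_j$ on which the bases of the two factors have non-zero determinants $\Delta_1$ and $\Delta_2$. We have
\[
\Delta(\sigma_1Z_1\times\sigma_2Z_2)=\pm\,\sigma_1(\Delta_1)^{n_2}\sigma_2(\Delta_2)^{n_1}.
\]
So the mean of the logarithm of its modulus, over $(\sigma_1,\sigma_2)$, is also at least $-Cnk$.

Apply Lemma~\ref{lem:compare} to the families $\sigma Z$ and $\sigma_1Z_1\times\sigma_2Z_2$, regarded as disjoint index sets. For the $u_l$, take $\vy_{i-1},\vy_i$ on the first factor and $\vy_{j-1},\vy_j$ on the second. By Lemma~\ref{lem:monomials}(3) we can take $r=2\theta^kn$. For $\varphi$, take the real or imaginary part of $\overline{S_i(z)}S_j(z')$, divided by its Lipschitz constant on the polydisk of radius $M$.

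Now average over independent $\sigma,\sigma_1,\sigma_2$. Each point of the first family is uniformly distributed among the conjugates of $(z_i,z_j)$. Each point of the second is distributed according to the product of the two marginals. We obtain
\[
t\,n\,|\Cov(S_j(z_j),S_i(z_i))|\leq Cnk+Cn\theta^kt^2 .
\]
The choice $t=\theta^{-k/2}$ gives the bound $Ck\theta^{k/2}$, which is at most a constant times $\eta^k$.
\end{proof}

\subsection{Dependent pairs are sparse}

\begin{pro}\label{pro:sparse}
Assume that $\delta(w)\geq2^{L/5}$, that $3\leq 2k+1\leq\ell$, and that $B(i,k)$ is independent. Then there are at most $Ck$ indices $j$ for which $B(i,k)$ and $B(j,k)$ intersect or have a dependent union.
\end{pro}

\begin{proof}
At most $4k+1$ indices give intersecting arcs. Call $j$ bad if the arcs are disjoint and their union is dependent. For bad $j$ there is a non-zero $Q_j\in W_{B(i,k)}\otimes W_{B(j,k)}$ with $Q_j(z_i,z_j)=0$. Its degree is at most $D=2d^{k+2}$. Since $B(i,k)$ is independent, the polynomial $Q_j(z_i,\cdot)$ is not identically zero.

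Let $j_1,j_2,j_3$ be bad. Consider the subvariety of $(\A^2)^4$ defined by the three equations $Q_{j_\nu}(z,z'_\nu)=0$. Its fiber over $z=z_i$ has dimension $3$. So a component through $(z_i,z_{j_1},z_{j_2},z_{j_3})$ has dimension at most $5$. By Bézout's inequality, the union of its $F$-conjugates has degree at most $D^3$. The projection of this union to the last three factors is therefore contained in a hypersurface of degree $\leq D^3$ defined over $F$ (see \cite{Heintz} for these degree bounds).

Let $k'\leq Ck$ be the least integer with $2^{k'}>D^3$. By Lemma~\ref{lem:monomials}(2), if the three arcs $B(j_\nu,k')$ are disjoint, then their union is dependent.

Take a maximal family of bad indices at mutual distances greater than $2k'$, and let $s$ be its cardinality. There are at most $s(4k'+1)$ bad indices, so it suffices to bound $s$. Assume $s\geq6$, and group the family into blocks of six consecutive indices. We get $\lfloor s/6\rfloor$ disjoint arcs, each containing two disjoint dependent arcs. One of them has at most $\ell/\lfloor s/6\rfloor$ elements. Lemma~\ref{lem:bezout} gives
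\[
2^{L/5}\leq d^{2\ell/\lfloor s/6\rfloor}.
\]
Since $\ell\leq CL$, this bounds $s$.
\end{proof}

\section{The action is not a coboundary}\label{par:coboundary}

This section takes place over $\C$. Let $g$ be a composition of Hénon maps with Jacobian $1$, and let $\mu_g$ be its equilibrium measure.

\subsection{Pesin boxes}
Bedford, Lyubich and Smillie proved that the ergodic measure $\mu_g$ has a local product structure \cite[\S\S2--4]{BLS}. We use it in the following form. In a suitable affine bidisk there are two compact families of holomorphic graphs with slopes at most $1/2$: unstable disks $\{y=\alpha(x)\}$ and stable disks $\{x=\beta(y)\}$. They have the following properties.
\begin{itemize}
\item The disks of each family are pairwise disjoint. The diameter of the image under $g^n$ of a stable disk tends to $0$ as $n\to+\infty$. The same holds for unstable disks and $g^{-n}$.
\item Two disks $\alpha$ and $\beta$ meet in a single point $[\alpha,\beta]$. The map $(\alpha,\beta)\mapsto[\alpha,\beta]$ is a homeomorphism onto a set on which $\mu_g$ is a non-zero product measure.
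\item The measure induced on a disk by the transverse factor is dominated by a slice of a Green current of $g$.
\end{itemize}
The Green functions are Hölder continuous \cite{FS}. So there is an $\epsilon>0$ such that these induced measures give mass $O(r^\epsilon)$ to disks of radius $r$.

\subsection{Rectangles}

\begin{pro}\label{pro:coboundary}
Let $S$ be a polynomial with $dS=g^*\lambda-\lambda$. There is no measurable function $u$ such that $S=u\circ g-u$ holds $\mu_g$-almost everywhere.
\end{pro}

\begin{proof}
Suppose that $u$ exists.

\step1 \emph{Along the disks, $u$ is a primitive of $\lambda$.}
By Lusin's theorem, $u$ is continuous on a compact set $\mathcal L$ of measure greater than $1/2$. Let $\mathcal G$ be the set of points whose whole orbit satisfies the equation, and whose forward and backward orbits visit $\mathcal L$ with frequency $\mu_g(\mathcal L)$. It has full measure. If $z,z'\in\mathcal G$ lie on the same stable disk, then
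\[
\big(u(g^nz')-u(g^nz)\big)-\big(u(z')-u(z)\big)=\int_z^{z'}\big((g^n)^*\lambda-\lambda\big),
\]
where the path of integration lies in the disk. Let $n$ tend to infinity along times at which both orbits are in $\mathcal L$. We get $u(z')-u(z)=\int_z^{z'}\lambda$. The same formula holds on unstable disks, by using $g^{-n}$.

Consequently, for almost all $(\alpha,\beta,\alpha_1,\beta_1)$, the integral of $\lambda$ vanishes along the rectangular loop that follows these four disks.

\step2 \emph{Some rectangles have non-zero area.}
Fix a typical pair $(\alpha,\beta)$. Two shears give local holomorphic coordinates $(x,y)$ at $[\alpha,\beta]$ in which these disks are the axes and $d\lambda$ is a non-zero constant multiple of $dx\wedge dy$. Nearby disks are graphs of functions $\alpha_1$ and $\beta_1$ on a fixed disk. These functions have no zeros and have modulus less than $1$.

A finite measure on $\C$ gives mass at least $r^3$ to all sufficiently small disks of radius $r$ centered at a typical point. Combine this with the upper bound $O(r^\epsilon)$. For every small $r$, the pairs $(\alpha_1,\beta_1)$ for which $y_1=\alpha_1(0)$ and $x_1=\beta_1(0)$ satisfy
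\[
r^{4/\epsilon}\leq|x_1|,|y_1|\leq r
\]
then form a set of positive measure. So we can choose such a pair to which Step~1 applies.

Harnack's inequality for $-\log|\alpha_1|$ gives $|\alpha_1'/\alpha_1|=O(\log(1/r))$ near the origin. Thus $\alpha_1(x)=y_1(1+o(1))$ for $|x|\leq2r$, as $r\to0$. Similarly $\beta_1(y)=x_1(1+o(1))$ for $|y|\leq2r$. In the coordinates $(x/x_1,y/y_1)$, the four disks therefore converge to the lines that bound the unit square. Along the loop we get
\[
\oint x\,dy=\pm x_1y_1(1+o(1))\neq0 .
\]
This contradicts Step~1.
\end{proof}

\section{Decomposition into orbit closures}

We now prove Theorem~A.

\subsection{Small points}
For a composition $g$ of Hénon maps over $F$, the canonical heights $\hat h^\pm$ are non-negative. They satisfy $\hat h^\pm\circ g^{\pm1}=\deg(g)\hat h^\pm$, and they are bounded above by the naive height plus a constant \cite{Kawaguchi}.

We use Lee's equidistribution theorem (\cite[Thm.~B]{Lee}, see also \cite[\S1]{DF}). Suppose that $\hat h^++\hat h^-$ tends to $0$ along a sequence of algebraic points, and that every algebraic curve contains only finitely many terms of the sequence. Then the uniform measures on their $\mathrm{Gal}(\overline F/F)$-orbits converge to $\mu_g$.

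\subsection{There is no invariant disk}
We derive a contradiction from the situation of \S\ref{par:family}. Fix an integer $R\geq1$. The constants $C$ below do not depend on $R$.

\step1 \emph{There are arbitrarily large $L$ and words $w\in\{a,b\}^L$ such that, after a shift of the indices $i$, and with $k_*=\lfloor\sqrt L/4\rfloor$:
\begin{enumerate}[\rm(i)]
\item $\delta(w)\geq2^{L/5}$;
\item $z_0=q_m(w)$ for some $m$ with $w_{m-R}=\dots=w_{m+R}=a$;
\item for $k\leq R$, the union of $B(0,k)$ and $B(j,k)$ is independent whenever these arcs are disjoint;
\item $B(0,k_*)$ is independent.
\end{enumerate}}

Put $m_1=\lfloor\sqrt L\rfloor$ and $m_2=2m_1$. For large $L$, there are $2^{L-4R-2}$ words whose letters at distance at most $R$ from $m_1$ or $m_2$ all equal $a$.

Let $m\in\{m_1,m_2\}$, and let $i$ be the index with $z_i=q_m$. Suppose that $B(i,k)$ and $B(j,k)$ are disjoint with a dependent union, for some $k\leq R$. Let $w_{m'}$ be the letter that contains the index $j$. By Lemma~\ref{lem:monomials}, the pair $(q_m,q_{m'})$ lies on a hypersurface defined over $F$, of degree at most some $D=D(R)$.

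Choose $r$ with $2C_D2^{-r}\leq2^{-4R-3}$. By Proposition~\ref{pro:relations}(2), at most $2^{L-4R-3}$ words have such a relation with $m'$ at distance at least $r$ from $m$. If this distance is less than $r$, then $B(i,R+Cr)$ is dependent, so $q_m$ lies on a curve over $F$ whose degree is bounded in terms of $R$. By Proposition~\ref{pro:relations}(1), this concerns a number of words that is bounded independently of $L$.

Now take a large $L$ as in Proposition~\ref{pro:degree}. Some word then satisfies (i), and satisfies (ii) and (iii) at both $m_1$ and $m_2$. The arcs of radius $k_*$ around the two corresponding indices are disjoint, and they lie in an arc with at most $C\sqrt L$ elements. By Lemma~\ref{lem:bezout} and (i), one of them is independent. We take its center as the index $0$.

We choose such a word for each $R$, with $L$ so large that $k_*\geq R$.

\step2 \emph{The covariances are summable.}
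Put $\rho(j)=\Cov(S_j(z_j),S_g(z_0))$. By \eqref{eq:main},
\begin{equation}\label{eq:sum}
\sum_{j\in\Z/\ell\Z}\rho(j)=0 .
\end{equation}
Let $\kappa(j)$ be the largest $k\leq k_*$ such that $B(0,k)$ and $B(j,k)$ are disjoint with an independent union. Put $\kappa(j)=0$ if there is none. Proposition~\ref{pro:decay} gives $|\rho(j)|\leq C\eta^{\kappa(j)}$. By (i), (iv) and Proposition~\ref{pro:sparse}, at most $Ck$ indices satisfy $\kappa(j)<k$, for $1\leq k\leq k_*$.

Write $|j|$ for the distance from $j$ to $0$. If $1\leq n\leq R$ and $|j|>2n$, then $\kappa(j)\geq n$ by (iii). Hence
\begin{equation}\label{eq:tail}
\sum_{|j|>2n}|\rho(j)|\leq C\sum_{k\geq n}(k+1)\eta^k+C\ell\eta^{k_*}\leq Cn\eta^n+C\ell\eta^{k_*}.
\end{equation}
The last term tends to $0$ as $R\to\infty$, because $\ell\leq CL$.

\step3 \emph{Passing to the limit.}
By (ii), the points $g^{\pm R}(z_0)$ belong to the orbit $(z_i)$, so they have bounded height. Thus $\hat h^\pm(z_0)\to0$ as $R\to\infty$. The points $z_0$ lie on $\iota(\Z_p)$ and their degrees tend to infinity. By (d), every curve contains only finitely many of them. By Lee's theorem their conjugates equidistribute to $\mu_g$, and by \eqref{eq:bound} they stay in a fixed compact set.

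Put $S=S_g-\int S_g\,d\mu_g$ and
\[
\rho_m=\int(S\circ g^m)\,\overline S\,d\mu_g\qquad(m\in\Z).
\]
Let $\ell_g$ be the number of Hénon factors of $g$. By (ii), for fixed $j$ and $R\to\infty$, the number $\rho(j)$ tends to $\rho_{j/\ell_g}$ if $\ell_g$ divides $j$, and it is eventually $0$ otherwise. So \eqref{eq:sum} and \eqref{eq:tail} show that $\rho_m$ decays exponentially and that $\sum_m\rho_m=0$.

The sums $\Sigma_n=\sum_{m=0}^{n-1}S\circ g^m$ therefore satisfy
\[
\|\Sigma_n\|_{L^2(\mu_g)}^2=\sum_{|m|<n}(n-|m|)\rho_m\leq\sum_m|m|\,|\rho_m|<\infty .
\]
Any weak limit $u$ of $-\frac1n(\Sigma_1+\dots+\Sigma_n)$ then solves $S=u\circ g-u$. This contradicts Proposition~\ref{pro:coboundary}, and proves Theorem~A(2).

\subsection{End of the proof}\label{par:end}
Assertion (1) and the countability in (3) are part of Theorem~B. If no orbit is finite, all orbit closures are open, and they are finite in number by compactness. Conversely, in a finite partition into closed sets every atom is open, so no atom is finite.

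Since the partition is countable, an ergodic stationary measure is carried by one orbit closure. It is the unique stationary measure there, by \cite[Prop.~7.2]{CJ}. The Haar measure of $\Z_p^2$ is invariant under isometries, and (4) follows. \qed

\section{Complements and an open question}\label{par:complements}

\subsection{Orbits modulo prime powers}

\begin{cor}\label{cor:congruence}
Let $\Gamma\subset\Aut(\A^2_{\Z_p})$ be non-elementary. The number of its orbits in $(\Z/p^n\Z)^2$ is bounded independently of $n$ if and only if $\Gamma$ has no finite orbit in $\Z_p^2$. In that case, for some $k$, the orbit closures are the preimages of the orbits in $(\Z/p^k\Z)^2$.
\end{cor}

\begin{proof}
The number of orbits modulo $p^n$ increases to the number of orbit closures. Apply Theorem~A(3), and note that a finite partition into clopen sets is defined modulo some $p^k$.
\end{proof}

\begin{cor}
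Let $\Gamma\subset\Aut(\A^2_\Z)$ be non-elementary, and let $z\in\Z^2$ have an infinite orbit. For every finite set $\mathcal P$ of primes, the closure of this orbit in $\prod_{p\in\mathcal P}\Z_p^2$ is open.
\end{cor}

\begin{proof}
Pass to a finite index subgroup that acts trivially on $(\Z/p\Z)^2$ and on its tangent spaces, for all $p\in\mathcal P$. Its closure $G_p$ in the isometry group of $\Z_p^2$ is a pro-$p$ group. As the primes are distinct, the subgroup is dense in $\prod G_p$. Each $G_p(z)$ is open by Theorem~A.
\end{proof}

\begin{eg}
Let $g(\vx,\vy)=(\vy+\vx^2+5,-\vx)$ and $h(\vx,\vy)=(2\vx+\vy,\vx+\vy)$. The group $\langle g,hgh^{-1}\rangle$ is the one considered in \cite[\S9.1.4]{CJ}. The indeterminacy points of its two generators and their inverses are four distinct points at infinity. So their axes meet only at $v_0$, and the group is a loxodromic free group. The theorem of \cite{CJ} does not apply to it, while Theorem~A applies for every $p$.
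\end{eg}

Our proof gives no bound on the integer $k$ in Corollary~\ref{cor:congruence}. In particular, it does not address the uniformity in $p$ asked for in \cite[Question~9.1]{CJ}.

\subsection{Other surfaces}
The identity \eqref{eq:main} can be moved from the $p$-adic place to a complex one because the action is given by polynomials. This fails on Markov surfaces, where the invariant area form has no algebraic primitive.

\begin{que}
Can the curves in Theorem~B(2) occur on some normal affine surface, for instance for a loxodromic free group acting on a Markov surface?
\end{que}

\end{document}
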